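# Single-mode squeezing in type-I parametric downconversion at the threshold of a phase-mismatched crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degenerate pulsed downconversion with complete group velocity matching has been predicted to give two or three squeezed modes in lithium niobate at 1.55 µm, and a Schmidt number $K\approx1.02$ in waveguides with specially engineered dispersion. We show that $K$ can be made exponentially close to one, at any prescribed degree of squeezing and for any ratio of the pump and signal dispersions. The crystal is apodized, detuned from phase matching, and pumped at the instability threshold of one temporal mode. For a fixed crystal length and pump duration, we prove that $K\le1+\varepsilon$ is reached with a pump energy of order $\ln^4(1/\varepsilon)$. The proof includes space ordering and pump dispersion exactly. A leading-order estimate for an 80-mm lithium niobate waveguide gives $K\approx1.003$ at 12 dB of squeezing.

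---

Pulses of squeezed light are a basic resource for quantum networks, metrology, and boson sampling [1,2]. Many protocols need all the photons of a pulse to occupy one mode, since photon counters do not resolve modes and filters degrade squeezing. Single-pass parametric downconversion (PDC), however, usually populates many spectral modes [3], whose effective number is the Schmidt number $K$. Group velocity engineering brings $K$ near one in type-II PDC [4], but the resulting twin beams must then be made indistinguishable. Degenerate type-I and type-0 PDC avoid this step.

For these two processes, Horoshko, Kolobov, Parigi, and Treps [5] considered complete group velocity matching (cGVM) of the pump and signal. With uniform poling, and neglecting space ordering, they obtained $K=2.56$ at 12 dB in MgO-doped lithium niobate (MgO:LN) and concluded that $K\approx1$ is out of reach. Houde *et al.* [6] later found numerically that a waveguide whose signal dispersion greatly exceeds its pump dispersion gives $K\approx1.115$ at low gain and $K\approx1.02$ at 18 dB, at 2090 nm. At 1600 nm they reach 1.06, and at 1550 nm their dispersion condition is not met. Another numerical optimization gives a principal-mode fraction of 0.991 [7]. Temporal modes can also be isolated by trapping [8,9], and single-mode squeezing in a trap formed by hybridized fields has recently been simulated [10].

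In this Letter, we show that cGVM imposes no lower limit on $K-1$, whatever the required squeezing. We share with Refs. [8–10] the idea of a bound temporal mode. As in a synchronously pumped oscillator [11], each mode has its own threshold. Here, though, a single Gaussian pump provides both the trap and the gain, and a phase mismatch sets the thresholds without a cavity. One mode reaches its threshold at the center of the crystal. All the others stay below theirs and return adiabatically to the vacuum, with an error that we prove to be exponentially small.

We consider a crystal occupying $|z|\le L/2$. As in Ref. [5], the medium is lossless, each wave has one spatial mode, and the pump is classical and undepleted. The dispersion laws of the pump ($p$) and signal ($s$) are taken to second order, $k_j(\Omega)=k_{j0}+k_j'\Omega+k_j''\Omega^2/2$, with $k_p'=k_s'$. In the comoving frame, the Fourier transform of the evolution equation of Ref. [5] reads

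$$
\partial_z a=i\Big(\delta-\frac{k_s''}{2}\partial_t^2\Big)a-i\kappa(z,t)\,a^\dagger . \tag{1}
$$

Here $a(z,t)$ is the photon annihilation operator of the signal, and $2\delta=2k_{s0}-k_{p0}+2\pi/\Lambda$ is the mismatch left by the poling period $\Lambda$. The coupling $\kappa$ is proportional to the pump envelope times the local nonlinear coefficient. We take $k_s''>0$ and $\delta>0$. The case $k_s''<0$, $\delta<0$ follows by exchanging $a$ and $a^\dagger$ in this linear equation.

The solution of Eq. (1) is a Bogoliubov transformation. It decomposes into independent squeezers [3,12] with parameters $r_0\ge r_1\ge\dots$ and photon numbers $N_n=\sinh^2r_n$. We use $K=(\sum N_n)^2/\sum N_n^2$, as in Ref. [6], while Ref. [5] has $r_n^2$ in place of $N_n$. Both definitions obey

$$
K\le\big(1+N_\perp/r_0^2\big)^2,\qquad N_\perp=\sum_{n\ge1}N_n . \tag{2}
$$

Let the pump envelope at $z=0$ be $e^{-t^2/2T^2}$, and let $\ell$ be an apodization length. We introduce

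$$
s=\frac z\ell,\quad x=\frac tT,\quad b=\frac{L}{2\ell},\quad \theta=\frac{k_s''\ell}{T^2},\quad \nu=\frac{k_p''\ell}{T^2}.
$$

The dispersing pump is then $(1-i\nu s)^{-1/2}\exp\{-x^2/[2(1-i\nu s)]\}$. We choose the quasi-phase-matching component of the nonlinearity as

$$
d(z)=d_0\,g(s)\,(1-i\nu s)^{1/2}e^{-2\pi iz/\Lambda},\qquad g(s)=\exp\Big[-\frac{s^2}{2(1-s^2/b^2)}\Big]. \tag{3}
$$

Its modulus is set by the duty cycle and its phase by a shift of the domains [13]. For $\nu^2\le2$ one may take $d_0=2d_\text{eff}/\pi$, where $d_\text{eff}$ is the bulk coefficient. Otherwise $d_0$ is smaller by a constant factor. Equation (1) becomes

$$
\partial_sa=iD\,(Aa-Va^\dagger),\qquad A=1-\frac{h^2}{2}\partial_x^2,\qquad V=v\,g(s)\exp\Big[-\frac{x^2}{2(1-i\nu s)}\Big], \tag{4}
$$

where $D=\delta\ell$, $h=\sqrt{\theta/D}$, and $v=\kappa(0,0)/\delta$.

At $s=0$, the field is stable as long as the Schrödinger operator $B=A-ve^{-x^2/2}$ is positive. We define the threshold $v_\text{th}$ as the value of $v$ at which its lowest eigenvalue $e_0$ vanishes. For small $h$, one has $v_\text{th}=1+h/2+O(h^2)$. We measure the pump energy from this threshold by a parameter $\mu$:

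$$
v^2=v_\text{th}^2\,(1+\mu/D). \tag{5}
$$

A leading-order calculation shows the mechanism. Near the center of the crystal and of the pulse, $A+V\approx2$ and $A-V\approx B+s^2/2$. The quadrature $X=a+a^\dagger$ therefore obeys $\partial_s^2X\approx-D^2(2B+s^2)X$. The low eigenvalues of $B$ are $e_n\approx-\mu/(2D)+nh$. With $y=\sqrt D\,s$, the amplitude of the $n$th eigenfunction satisfies

$$
\frac{d^2f_n}{dy^2}+\big(y^2-\mu+2nDh\big)f_n=0 . \tag{6}
$$

This is scattering by a parabolic barrier [14], also familiar from cosmological particle creation [15]. The photon number is the ratio of the reflection and transmission probabilities, which gives

$$
N_n\approx e^{\pi\mu}e^{-2\pi nDh},\qquad K\approx\coth\Big(\frac{\pi\ell}{T}\sqrt{k_s''\delta}\Big). \tag{7}
$$

Thus the pump excess $\mu$ sets the squeezing, and the mismatch $\delta$ independently sets the number of modes.

Equation (7) is an approximation. It ignores the unbound modes, the pump chirp, the crystal ends, and the mixing of modes during propagation, any of which could outweigh an exponentially small $N_1$. Our main result, proved in Supplement 1, accounts for all of them.

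*Fix $b>0$, $\theta>0$, any real $\nu$, and $\mu_0>0$. There are positive constants $C_1,C_2,D_0$ such that, for $D\ge D_0$ and $|\mu|\le\mu_0$, the exact solution of Eqs. (4) and (5) satisfies*

$$
N_\perp\le C_1e^{-C_2\sqrt D}. \tag{8}
$$

*Moreover, uniformly for $|\mu|\le\mu_0$,*

$$
\lim_{D\to\infty}N_0=e^{\pi\mu}. \tag{9}
$$

To obtain a prescribed squeezing parameter $r>0$, take $\pi\mu_0>|\ln\sinh^2r|$. Since $r_0$ is continuous in $\mu$, Eq. (9) shows that for every large $D$ some $\mu$ gives exactly $r_0=r$. By Eqs. (2) and (8), $K\le1+\varepsilon$ then holds with $D=O(\ln^2(1/\varepsilon))$. The pump energy is proportional to $(vD)^2$, so that

$$
r_0=r,\qquad K\le1+\varepsilon,\qquad \text{pump energy}=O\big(\ln^4(1/\varepsilon)\big). \tag{10}
$$

The crystal length, the apodization, and the pump shape stay fixed as $\varepsilon\to0$. The fidelity of the whole output to a single-mode squeezed vacuum is $\prod_{n\ge1}\operatorname{sech}r_n\ge e^{-N_\perp/2}$.

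This effect differs from the usual fall of $K$ at high gain, where the principal mode merely outgrows the others. Here the other modes are emptied at fixed $r_0$. It is also invisible when space ordering is omitted. In that approximation the pair amplitude is $D$ times a Fourier component, at frequency at least $2D$, of a smooth compactly supported function of $s$, and it vanishes as $D\to\infty$.

As an illustration, we apply Eq. (7) to the MgO:LN source of Ref. [5], with $L=80$ mm and a 775-nm pump of bandwidth 4 nm ($T=133$ fs). We take $\ell=20$ mm, $d_\text{eff}=4.64$ pm/V, and refractive indices $n_s\approx n_p\approx2.2$. For the dispersions we use $k_s''=0.1$ ps²/m and $k_p''=0.4$ ps²/m, rounded from the values given in Ref. [5] at nearby wavelengths. Then $\theta=0.113$ and $\nu=0.45$, and 12 dB corresponds to $\mu\approx0.40$.

Shortening the 19.2-µm period by 59 nm gives $\delta=500$ m⁻¹ and $D=10$, for which $K-1\approx2.5\times10^{-3}$. The required peak coupling is $\kappa(0,0)=2d_0\omega_sE_p/(n_sc)\approx540$ m⁻¹, where $\omega_s$ is the signal frequency and $E_p$ the peak pump amplitude. The peak intensity $2n_p\varepsilon_0cE_p^2$ is 2.8 GW/cm², which means 0.2 nJ per pulse for an effective area of 30 µm². These figures are leading-order estimates, since we have not evaluated the constants in Eq. (8).

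The scheme has practical costs. The intensity is a few hundred times that of a phase-matched source of equal gain, and in the example a 0.1% change of pump energy changes the squeezing by about 0.1 dB. A waveguide is needed, because in a normally dispersive bulk crystal the mismatch can be compensated by noncollinear emission. At large $D$, the Kerr effect, higher-order dispersion, and poling errors, which Eq. (1) omits, will eventually limit $K-1$.

In summary, we have proved that degenerate PDC with cGVM, as described by Eq. (1), can produce any degree of squeezing in one mode with exponentially few photons in all the others. The only condition on the second-order dispersion is $k_s''\neq0$, so the result covers lithium niobate in the telecom C-band.

**Data availability.** This work is analytical and involves no simulations or measurements.

---

# Supplement 1

No single spectral gap stays open along the whole crystal, so the adiabatic theorem does not apply directly. Away from the center we use the gap between positive and negative frequencies. Near the center we use the gap above the lowest mode. Each of the two changes of gap costs an operator of rank one, and together they leave room for only one squeezed mode.

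Throughout, $D$ is large and $h=\sqrt{\theta/D}$. The letters $c,C$ denote positive constants independent of $D$, $s$, and $\mu\in[-\mu_0,\mu_0]$.

## A. Propagator and trapped modes

Equation (4) and its adjoint form a linear system for $u=(u_1,u_2)\in L^2(\mathbb R)\oplus L^2(\mathbb R)$, whose components stand for $a$ and $a^\dagger$. In the components $X=(u_1+u_2)/\sqrt2$ and $Y=(u_1-u_2)/\sqrt2$, it reads

$$
\partial_su=iDMu,\quad M=ZH,\quad Z=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad H=\begin{pmatrix}A-V_+&V_-\\-V_-&A+V_+\end{pmatrix}, \tag{S1}
$$

where $V_\pm(s)=[V(s)\pm V(-s)]/2$. For real $s$ we have $V(-s)=V(s)^*$, so $H$ is self-adjoint. The same formula defines $H(\zeta)$ at complex positions $\zeta$.

Since $V$ is smooth with bounded derivatives, the propagator $U(s,s')$ exists and preserves the Sobolev spaces. It satisfies $U^\dagger ZU=Z$. The singular values of $U=U(b,-b)$ are $e^{\pm r_n}$ [12]. Identities involving $M$ are understood on its domain.

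Put $w=e^{-x^2/2}$ and $m=1-w$, so that $B=1-v-\frac{h^2}{2}\partial_x^2+vm$. The potential $m$ has a single nondegenerate zero and tends to one at infinity. The harmonic approximation theorem [16] therefore gives, for each fixed $n$,

$$
e_n=1-v+(n+\tfrac12)h\sqrt v+O(h^2).
$$

Hence $v_\text{th}=1+h/2+O(h^2)$ and $1\le v\le1+h$, which implies $m\le B+h$. Let $\varphi$ be the real normalized ground state of $B$. Then $\langle\varphi,m\varphi\rangle=O(h)$ and $de_0/dv=-\langle\varphi,w\varphi\rangle=-1+O(h)$. With Eq. (5), this gives

$$
2De_0=-\mu+O(h),\qquad e_1=h+O(h^2). \tag{S2}
$$

## B. Spectral gaps and growth of solutions

We use three distances from the center, $s_0<s_1<s_2$. The first is $s_0=y_0/\sqrt D$, with a fixed $y_0\ge\sqrt{2\mu_0+2}$. The second is $s_1=\eta\sqrt h$. The small constants $\eta\le1/8$ and $s_2$ are chosen below. The constants in Eqs. (S3)–(S8) do not depend on $y_0$ or $\eta$.

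Write $H(\zeta)=H_*(\zeta)+W(\zeta)$, where $H_*(\zeta)=\operatorname{diag}(B+\zeta^2/2,\,A+vw)$. In a fixed disc about $\zeta=0$, we have $V(\zeta,x)-V(\zeta,0)=O(m)$, $\partial_xV=O(\sqrt m)$, and $V(\zeta,0)=v[1-\zeta^2/2+O(\zeta^4)]$. Applying the Schwarz lemma to the even and odd parts in $\zeta$ gives

$$
\begin{gathered}
|W_{11}|\le C|\zeta|^2(m+h+|\zeta|^2),\qquad |W_{12}|=|W_{21}|\le C|\zeta|m,\qquad |W_{22}|\le C|\zeta|^2,\\
|\partial_xW_{11}|+|\partial_xW_{22}|\le C|\zeta|^2\sqrt m,\qquad|\partial_xW_{12}|\le C|\zeta|\sqrt m .
\end{gathered} \tag{S3}
$$

Let $s$ be real with $s_0\le|s|\le s_2$, and put $B_s=B+s^2/2$. Equation (S2) gives $B_s\ge s^2/4$. Since $m\le B+h$ and $A\le B+2$, it follows that $s^2m\le(s^2+4h)B_s$ and $s^2A\le CB_s$. Inserting these inequalities into Eq. (S3), we obtain

$$
\big\|H_*(s)^{-1/2}W(\zeta)H_*(s)^{-1/2}\big\|\le C(|s|+\sqrt h),\qquad|\zeta|\le2|s| . \tag{S4}
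$$

We fix $s_2$ so that the right side is at most $1/2$. For $s_2\le|s|\le b$ we have simply $|V|\le vg(s_2)\le1-c$, and so $H\ge cA$.

Thus $H(s)$ is positive for all $s_0\le|s|\le b$ and defines the *energy norm* $\|u\|_s=\langle u,H(s)u\rangle^{1/2}$. In this norm $M(s)$ is self-adjoint. The quadratic form of $M^{-1}=H^{-1}Z$ is $\langle u,Zu\rangle=2\operatorname{Re}\langle X,Y\rangle$, whose modulus is at most $C|s|^{-1}\|u\|_s^2$. Therefore

$$
cs^2A\le H(s)\le CA,\qquad|M(s)|\ge c|s| . \tag{S5}
$$

For any number $k$, the operator $Z\operatorname{diag}(k,0)$ maps $(X,Y)$ to $(0,kX)$, so

$$
\|Z\operatorname{diag}(k,0)\|_s\le C|k|/|s| . \tag{S6}
$$

Next consider $H(s)^{-1}[H(\zeta)-H(s)]$ in the energy norm. For $|s|\le s_2$, it is bounded by $C$ on the disc $|\zeta-s|\le|s|$, by Eq. (S4). For $|s|\ge s_2$, it is bounded by $C$ on the disc $|\zeta-s|\le c(b-|s|)$, because there $|g(\zeta)|\le Ce^{-c/(b-|s|)}$ and $\operatorname{Re}(1\mp i\nu\zeta)^{-1}\ge c$. The Schwarz lemma gives

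$$
\|H(s)^{-1}[H(\zeta)-H(s)]\|_s\le\tfrac12\quad\text{for}\quad|\zeta-s|\le c|s|(b-|s|). \tag{S7}
$$

Cauchy's estimates for $|s|\le s_2$, and the smoothness of $g$ elsewhere, give

$$
\|H^{-1}\partial_s^kH\|_s\le C|s|^{-k},\qquad k=1,2 . \tag{S8}
$$

At $s=\pm s_1$ there is a second gap. By Eqs. (S2) and (S4), the quotient $\langle u,Zu\rangle/\|u\|_s^2$ equals $[1+o(1)]/s_1$ for $u=(\varphi,s_1\varphi/2)$. On the subspace $X\perp\varphi$, which has codimension one, it is at most $[1+o(1)]/\sqrt h$. The min-max principle for $M^{-1}$ then shows that *$M(\pm s_1)$ has one simple eigenvalue $\lambda_0\in(0,\sqrt h/4)$ and no other spectrum in $[0,3\sqrt h/4]$.*

We also need a bound on the propagator. For $|s|\ge s_0$, solutions obey $\partial_s\|u\|_s^2=\langle u,(\partial_sH)u\rangle$. By Eq. (S8), their energy norm changes on each side of the center by at most a factor $(b/s_0)^C$.

For $|s|\le s_0$, we use $\tilde H(s)=H_*(s_0)+W(s)$. Its form is equivalent to $\|\cdot\|_{s_0}^2$, and

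$$
\partial_s\langle u,\tilde Hu\rangle=\langle u,(\partial_sW)u\rangle+2\operatorname{Re}\langle u,\tilde H\,iDZ(H-\tilde H)u\rangle .
$$

The first term is at most $C(\sqrt h/s_0)\|u\|_{s_0}^2$ in modulus, by Eq. (S4) and Cauchy's estimate. The second is at most $CDs_0\|u\|_{s_0}^2$, by Eq. (S6). Hence

$$
\|U(s,s')\|_{s_0}\le Ce^{Cy_0^2},\qquad|s|,|s'|\le s_0 . \tag{S9}
$$

Taking the smallest allowed $y_0$ and using Eq. (S5), we see that every $U(s,s')$ is bounded by $D^C$ on the Sobolev space $\mathcal H_1$ with norm $\|A^{1/2}u\|$. Since $U(s,s')^\dagger=ZU(s',s)Z$, the same holds on the dual space. Interpolation gives

$$
\|U(s,s')\|_{L^2}\le D^C,\qquad s,s'\in[-b,b]. \tag{S10}
$$

## C. Almost conserved projectors

Let $R(\zeta,\lambda)=[\lambda-M(\zeta)]^{-1}$. In each of two regions we choose a vertical line $\Gamma$ oriented downward, a gap $\gamma$, a radius $\rho$, and a local norm:

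| Region | $\Gamma$ | $\gamma$ | $\rho$ | Local norm |
|---|---|---|---|---|
| outer, $s_1\le\lvert s\rvert\le b-h$ | $\operatorname{Re}\lambda=0$ | $\lvert s\rvert$ | $c\lvert s\rvert(b-\lvert s\rvert)$ | energy norm at $s$ |
| inner, $\lvert s\rvert\le s_1$ | $\operatorname{Re}\lambda=\sqrt h/2$ | $\sqrt h$ | $s_1$ | energy norm at $s_1$ |

We claim that in both regions

$$
\|R(\zeta,\lambda)\|\le\frac{C}{\gamma+|\operatorname{Im}\lambda|}\qquad\text{for }\lambda\in\Gamma,\ |\zeta-s|\le\rho. \tag{S11}
$$

In the outer region, this holds at $\zeta=s$ by Eq. (S5), and there $\|RM\|\le1$. The Neumann series for $R(\zeta,\lambda)$ runs in powers of $RM\,H^{-1}[H(\zeta)-H(s)]$ and converges by Eq. (S7).

In the inner region, the second gap gives the bound at $\zeta=s_1$, together with $\|RM\|\le C$. These constants do not depend on $\eta$. For $|\zeta|\le2s_1$,

$$
H(\zeta)-H(s_1)=\operatorname{diag}\big((\zeta^2-s_1^2)/2,\,0\big)+W(\zeta)-W(s_1).
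$$

Equations (S6) and (S4) then give $\|R(s_1,\lambda)[M(\zeta)-M(s_1)]\|\le C\eta+C\sqrt h$. We fix $\eta$ so that this is below $1/2$, which proves Eq. (S11). With this choice, $\gamma\rho\ge ch$ in both regions.

We now use the superadiabatic projectors of Nenciu [17], in the resolvent form due to Sjöstrand [18]. Let $P=(1+Z)/2$ and $R_f=(\lambda-ZA)^{-1}$. Define $G_0=R$, $G_{j+1}=iR\,\partial_sG_j$, and

$$
\Pi_0=P+\int_\Gamma(R-R_f)\frac{d\lambda}{2\pi i},\qquad\Pi_j=\int_\Gamma G_j\frac{d\lambda}{2\pi i}\quad(j\ge1). \tag{S12}
$$

Equivalently, $\Pi_0=\frac12+\text{p.v.}\int_\Gamma R\,d\lambda/(2\pi i)$, so $[M,\Pi_0]=0$. In the outer region, $2\Pi_0-1=\operatorname{sgn}M$.

The formal series $G=\sum_jD^{-j}G_j$ satisfies $(\lambda-M)\#G=1$ for the associative product $F\#F'=\sum_k\frac{(-i/D)^k}{k!}\,\partial_\lambda^kF\,\partial_s^kF'$. Its leading term is invertible, so also $G\#(\lambda-M)=1$. Order by order, for $j\ge1$,

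$$
(\lambda-M)G_j=i\partial_sG_{j-1},\qquad G_j(\lambda-M)=\sum_{k=1}^j\frac{(-i)^k}{k!}\,\partial_\lambda^kG_{j-k}\,\partial_s^kM .
$$

The last sum is a total derivative in $\lambda$. Subtracting the two identities and integrating over $\Gamma$, we find

$$
\partial_s\Pi_{j-1}=i[M,\Pi_j]. \tag{S13}
$$

To sum over all modes we need the Hilbert–Schmidt norm $\|\cdot\|_2$ of maps from $L^2$ to $\mathcal H_1$. It dominates the Hilbert–Schmidt norm on $L^2$. An operator $f(x)F(-i\partial_x)$ has Hilbert–Schmidt norm $\|f\|\,\|F\|/\sqrt{2\pi}$ on $L^2$. Writing $\hat g$ for the maximum of $|g|$ on the disc $|\zeta-s|\le\rho$, we get

$$
\|(M-ZA)R_f\|_2^2\le C\hat g^2\int\frac{(1+h^2k^2)\,dk}{|\lambda|^2+(1+h^2k^2)^2}\le\frac{C\hat g^2}{h\,(1+|\lambda|)^{1/2}} .
$$

Since $R-R_f=R(M-ZA)R_f$, Eqs. (S5) and (S11) give $\|R-R_f\|_2\le D^C\hat g\,(1+|\lambda|)^{-5/4}$. This is integrable on $\Gamma$.

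For $j\ge1$ we have $G_j=(iR\,\partial_s)^jR=(iR\,\partial_s)^j(R-R_f)$. We estimate each derivative by Cauchy's formula, shrinking the disc by $\rho/(2j)$ each time. In the local norm, each step costs at most $Cj/(\gamma\rho)\le Cj/h$. The conversion to the norm of $\mathcal H_1$ is made only once, at the end. Integration over $\Gamma$ yields, with a constant $C_3$ independent of $j$,

$$
\begin{gathered}
\|\Pi_j\|\le(C_3j/h)^j\quad(j\ge1,\ \text{local norm}),\\
\|\Pi_j-\delta_{j0}P\|_2+\|\partial_s\Pi_j\|_2\le D^C\hat g\,(C_3j/h)^j\quad(j\ge0).
\end{gathered} \tag{S14}
$$

We truncate at $J=\lfloor Dh/(eC_3)\rfloor$, which is of order $\sqrt D$, and set $\Pi=\sum_{j\le J}D^{-j}\Pi_j$. For $j\le J$ we have $[C_3j/(Dh)]^j\le e^{-j}$. By Eq. (S13), $\partial_s\Pi-iD[M,\Pi]=D^{-J}\partial_s\Pi_J$.

Write $F\simeq F'$ when $F-F'$ has Hilbert–Schmidt norm at most $Ce^{-c\sqrt D}$ on $L^2$. By Eq. (S10), conjugation by a propagator preserves this relation. Integrating the last identity, we obtain

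$$
U(s,s')\,\Pi(s')\,U(s',s)\simeq\Pi(s) \tag{S15}
$$

whenever $s$ and $s'$ lie in the same one of the three intervals: left outer, inner, or right outer.

## D. Photon number in the higher modes

At $|s|=b-h$ we have $\hat g\le Ce^{-c/h}$, so Eq. (S14) gives $\Pi\simeq P$. On the end intervals $b-h\le|s|\le b$, the same estimates with $j=0$ give $\Pi_0\simeq P$ and $\partial_s\Pi_0\simeq0$, because $\hat g/\rho\le Ce^{-c/h}$ there. Since $[M,\Pi_0]=0$, propagation through either end interval carries $P$ to $P$, up to $\simeq$.

At $s=\pm s_1$, consider the difference $E=\Pi^\text{outer}-\Pi^\text{inner}=\sum_{j\le J}D^{-j}E_j$. The two lines enclose only the eigenvalue $\lambda_0$, so $E_j=\oint G_j\,d\lambda/(2\pi i)$ around it. In particular, $E_0$ is a rank-one projector, orthogonal in the energy norm.

The full formal series is idempotent [17,18], that is, $\sum_kE_kE_{j-k}=E_j$. To see this, note that $G(s,\lambda+\xi)$ is the $\#$-inverse of $\xi+\lambda-M$ and hence obeys the resolvent identity in $\xi$. Integration over two nested circles gives $\#$-idempotence. The integrals do not depend on $\lambda$, so $\#$ reduces to the ordinary product.

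For the truncated series, it follows that

$$
E^2-E=\sum_{j,k\le J,\ j+k>J}D^{-j-k}E_jE_k .
$$

Equation (S14) gives $\|E^2-E\|_2\le D^Ce^{-J}$, and also $\|E-E_0\|=O(1/(Dh))$ in the energy norm. Let $\chi(\xi)$ equal $1/(\xi-1)$ near $0$ and $1/\xi$ near $1$. Then $\chi(E)$ is bounded uniformly in the energy norm, and $E-\chi(E)(E^2-E)$ is the Riesz projector of $E$ at $1$. This projector is close to $E_0$, so it has rank one on $\mathcal H_1$, and by density on $L^2$. Thus $E\simeq$ an operator of rank one.

We now carry $P$ from $-b$ to $b$. We use Eq. (S15) on the three intervals and switch between $\Pi^\text{outer}$ and $\Pi^\text{inner}$ at $\pm s_1$. Each switch adds an operator of rank one, and propagation preserves rank. Therefore

$$
\tfrac12(UU^\dagger-1)Z=UPU^{-1}-P\simeq F,\qquad\operatorname{rank}F\le2 . \tag{S16}
$$

In particular, $UU^\dagger-1$ is compact, and its singular values are $e^{2r_n}-1$ and $1-e^{-2r_n}$. By the Eckart–Young theorem, the sum of their squares with the two largest omitted is at most $Ce^{-c\sqrt D}$. Both values belonging to $n=0$ are at least as large as every $1-e^{-2r_n}$ with $n\ge1$. Hence

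$$
\sum_{n\ge1}\big(1-e^{-2r_n}\big)^2\le Ce^{-c\sqrt D}.
$$

All these $r_n$ are therefore small, so $\sinh^2r_n\le C(1-e^{-2r_n})^2$. This proves Eq. (8).

## E. Squeezing of the principal mode

We first show that the regions $|s|\ge s_0$ contribute little squeezing when $y_0$ is large. Define there the *number norm*

$$
|u|_s^2=\big\||M|^{-1/2}u\big\|_s^2=\langle u,Z\operatorname{sgn}(M)\,u\rangle .
$$

It equals the $L^2$ norm at $s=\pm b$, and it satisfies $|\langle u',Zu\rangle|\le|u'|_s|u|_s$.

Take $\Gamma$ to be the imaginary axis and consider $G_1=iR^2(\partial_sM)R$. The number norm of an operator $F$ is $\||M|^{-1/2}F|M|^{1/2}\|_s$. We write $\partial_s^kM=M\,H^{-1}\partial_s^kH$ and use Eq. (S8), together with

$$
\|RM\|_s\le1,\qquad\|R\|_s\le\frac{C}{|s|+|\lambda|},\qquad\big\||M|^{1/2}R\big\|_s\le\frac{C}{(|s|+|\lambda|)^{1/2}} .
$$

This bounds the number norms of $G_1$ and $\partial_sG_1$ by $C|s|^{-k}(|s|+|\lambda|)^{-2}$, with $k=1$ and $k=2$ respectively. Hence $|\Pi_1|_s\le C|s|^{-2}$ and $|\partial_s\Pi_1|_s\le C|s|^{-3}$.

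For a solution $u$, the quantity $\operatorname{Re}\langle u,Z(2\Pi_0+2\Pi_1/D-1)u\rangle$ therefore equals $|u|_s^2[1+O(y_0^{-2})]$. By Eq. (S13), its derivative is at most $C|u|_s^2/(D|s|^3)$ in modulus. Gronwall's inequality shows that $U(b,s_0)$ and $U(-s_0,-b)$ preserve the number norm up to a factor $1+O(y_0^{-2})$, uniformly in $D$. By the min-max principle, the singular values of $U$ agree within this factor with those of $U_0=U(s_0,-s_0)$, taken between the number norms.

We now fix $y_0$, and allow the $O(\cdot)$ terms in $h$ to depend on it. Let $f(y)$ solve $f''+(y^2-\mu)f=0$, and put

$$
u_f=\Big(f\varphi,\ -\frac{if'\varphi}{2\sqrt D}\Big),\qquad y=\sqrt D\,s,\quad|s|\le s_0 . \tag{S17}
$$

The norm $\|u_f\|_{s_0}$ is of order $D^{-1/2}$. Using $(A+vw-2)\varphi=(e_0+2v-2-2vm)\varphi$ and Eqs. (S2) and (S3), we find

$$
\partial_su_f-iDMu_f=\big(\sqrt D\,q_1\varphi,\ q_2\varphi\big),\qquad|q_j|\le C(m+h),\quad|\partial_xq_j|\le C\sqrt m .
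$$

Both $\|q_j\varphi\|^2$ and $\|(\partial_xq_j)\varphi\|^2$ are $O(h)$. Integration by parts gives

$$
\langle q\varphi,Bq\varphi\rangle=e_0\|q\varphi\|^2+\frac{h^2}{2}\|(\partial_xq)\varphi\|^2 .
$$

Since $De_0$, $Ds_0^2$, and $Dh^2$ are bounded, the residual has norm $O(\sqrt h)$ in $\|\cdot\|_{s_0}$. The interval has length $2y_0/\sqrt D$. By Eq. (S9) and Duhamel's formula, $u_f$ thus follows an exact solution, in either direction, with relative error $O(\sqrt h)$.

Repeat this calculation with $M$ frozen at either end of the interval and $f=e^{\pm i\omega y}$, where $\omega=(y_0^2-\mu)^{1/2}$. It shows that $u_\pm=(\varphi,\pm\omega\varphi/(2\sqrt D))$ are eigenvectors of $\sqrt DM$ with eigenvalues $\pm\omega$, up to a relative error $O(\sqrt h)$. By the gap in Eq. (S5), $\operatorname{sgn}(M)u_\pm=\pm u_\pm$ with the same accuracy, and these relative errors are also $O(\sqrt h)$ in the number norm. Moreover, $\langle u_\pm,Zu_\pm\rangle=\pm\omega/\sqrt D$ and $\langle u_+,Zu_-\rangle=0$. After a common rescaling, $u_\pm$ are therefore asymptotically orthonormal in the number norm.

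Up to $O(\sqrt h)$, the operator $U_0$ acts on the span of $u_\pm$ as the transfer matrix $\mathcal T$ of the equation for $f$ from $-y_0$ to $y_0$, in the basis $(f,f')=(1,\pm i\omega)$. Its adjoint between the number norms is $U_0^*=\operatorname{sgn}M(-s_0)\,U_0^{-1}\operatorname{sgn}M(s_0)$, which likewise acts as $\mathcal T^\dagger$. Let $e^{\pm\tilde r}$ be the singular values of $\mathcal T$. Then $e^{2\tilde r}$ lies within $O(\sqrt h)$ of the spectrum of $U_0^*U_0$.

For every real $\mu$, the equation $f''+(y^2-\mu)f=0$ has transmission probability $1/(1+e^{\pi\mu})$ [14]. Hence $\sinh^2\tilde r\to e^{\pi\mu}$ as $y_0\to\infty$, uniformly for $|\mu|\le\mu_0$. In particular, $\tilde r$ stays away from zero.

By Eq. (8), all singular values of $U_0$ except the largest are at most $1+O(y_0^{-2})+o(1)$. So $e^{\tilde r}$ must approximate the largest one, and

$$
r_0=\tilde r+O(y_0^{-2})+o(1).
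$$

Letting first $D\to\infty$ and then $y_0\to\infty$ proves Eq. (9).
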